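\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Sums of three palindromes]{A short proof that every positive integer is a sum of three palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cilleruelo, Luca and Baxter that three palindromes suffice to represent each positive integer in each base $g\ge5$. The proof is an induction showing that two sumsets contain an explicit interval.
\end{abstract}

\maketitle

\section{Introduction}

Fix a base $g\ge2$, and call the integers $0,1,\dots,g-1$ {\it digits}. For a string of digits, which may begin with zeros, we put
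$$
\overline{\delta_{l-1}\cdots\delta_0}=\delta_{l-1}g^{l-1}+\cdots+\delta_1g+\delta_0 .
$$
The string is {\it symmetric} if $\delta_i=\delta_{l-1-i}$ for every $i$.

\begin{definition}
A {\it base $g$ palindrome} is either $0$ or the value of a symmetric string whose first digit is not zero.
\end{definition}

Palindromes have been studied from both the multiplicative and the additive point of view. On the multiplicative side, almost all of them are composite \cite{BHS} and infinitely many are square-free \cite{JK}. On the additive side, Banks \cite{Ba} showed that $49$ decimal palindromes are enough to represent any positive integer. Cilleruelo, Luca and Baxter \cite{CLB}, who like Banks count $0$ as a palindrome, then obtained the following result.

\begin{theorem}\label{main}
For every $g\ge5$, each positive integer is a sum of three base $g$ palindromes.
\end{theorem}

The number three cannot be lowered. In fact, Zakharov \cite{Za} proved that the sums of two palindromes have density zero. The remaining bases were settled by Rajasekaran, Shallit and Smith \cite{RSS} through machine computations with automata: three summands suffice for $g=3,4$, and four for $g=2$.

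The only earlier proof of Theorem \ref{main} that we know is the original one. It sorts the integers into thirteen types and runs one of five algorithms, which follow the carries from both ends towards the middle. It then repairs the central digits through several dozen subcases. Another long analysis deals with the integers of at most six digits.

Here we give a much shorter proof, which is self-contained and needs no computer. After removing the outer digits of the three summands, we remember only that what is left lies in a certain interval. No carries need to be followed, and nothing needs to be repaired. The same step produces the leading digits and the later ones: among three consecutive candidates, at most two can fail.

Several ingredients come from earlier work. From \cite{CLB} we take the two patterns of lengths of the summands, called types A and B there, and the plan of building the summands from the outside in, with the shortest one fixing the last digit of the sum. Lemma \ref{five} streamlines the treatment of small integers in \cite[Section 4]{CLB}. An induction that removes digits at both ends appears already in \cite{Ba}. Symmetric strings with leading zeros are the ``generalized palindromes'' of \cite{RSS}, where the same two patterns of lengths are used for $g=4$. What is new here is the interval statement, Proposition \ref{interval}, together with its proof and its use in place of the case analysis.

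\section{The algorithm}

From now on $g\ge5$. As in \cite{CLB}, $D(r)$ denotes the digit congruent to $r$ modulo $g$. We shall use twice the following remark about digits $d$ and $d'$:
\begin{equation}\label{double}
\text{if}\quad d'\equiv d\pm1\pmod g,\quad\text{then}\quad 2d'\not\equiv2d\pmod{g+1}.
\end{equation}
Indeed, $d'-d$ is $\pm1$ or $\pm(g-1)$, so $2(d'-d)$ is congruent to $\pm2$ or $\pm4$ modulo $g+1\ge6$.

\subsection{Small cases}
We call a positive integer $n$ {\it small} if
$$
n<g^5\qquad\text{or}\qquad g^5+4g^3<n<2g^5 .
$$
These integers are left to Section \ref{small}. The present section covers all the others.

\subsection{The starting point}
Let $S_k$ be the set of values of the symmetric strings of length $k$, leading zeros allowed, and let $S_0=\{0\}$. For $k\ge1$ we consider the sumsets
$$
A_k=S_{k+1}+S_k+S_{k-1},\qquad B_k=gS_k+S_k+S_{k-1},
$$
where $gS_k=\{gx:x\in S_k\}$, and the interval of integers
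$$
J_k=\bigl[\,4g^{k-1},\ (g^2+4)g^{k-1}\,\bigr].
$$

\begin{prop}\label{interval}
We have $J_k\subset A_k$ for all $k\ge2$, and $J_k\subset B_k$ for all $k\ge3$.
\end{prop}

We treat both sumsets at once by putting $e=1$ for {\it type A} and $e=g$ for {\it type B}. An element of $A_k$ or $B_k$ then has the form $ex+y+z$, where $x,y,z$ are given by symmetric strings of the prescribed lengths. Suppose that $k\ge3$, that $a,b,c$ are digits, and that
\begin{equation}\label{peel}
m=a(g^k+e)+b(g^{k-1}+1)+c(g^{k-2}+1)+gm'.
\end{equation}
If $m'=ex'+y'+z'$ is a representation in $A_{k-2}$ or $B_{k-2}$, according to the type, then \eqref{peel} says exactly that
\begin{equation}\label{wrap}
m=e\cdot\overline{a\,x'\,a}+\overline{b\,y'\,b}+\overline{c\,z'\,c},
\end{equation}
where $x',y',z'$ stand for their strings, leading zeros included. Hence $m$ lies in $A_k$ or $B_k$, respectively.

It remains to choose $a,b,c$. For $k\ge2$ and $m\in J_k$, put
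$$
t=\min\bigl\{\lfloor m/g^{k-1}\rfloor-3,\ g^2-1\bigr\}.
$$
Then
\begin{equation}\label{t}
1\le t\le g^2-1\qquad\text{and}\qquad 3g^{k-1}\le m-tg^{k-1}\le5g^{k-1}.
\end{equation}
When $k\ge3$, we call $t-1$, $t$ and $t+1$ the {\it candidates} for $m$. Each candidate $u$ determines $a,b,c$ by
$$
u=ag+b,\qquad b=D(u),\qquad c=D(m-ae-b).
$$
With this choice of $c$, equation \eqref{peel} defines an integer $m'$, and
\begin{equation}\label{rest}
gm'=(m-ug^{k-1})-cg^{k-2}-(ae+b+c).
\end{equation}
If $u\ne g^2$, then $a$ is a digit and
\begin{equation}\label{tail}
0\le ae+b+c\le(g-1)(g+2)<2g^2.
\end{equation}

\subsection{The reduction step}

\begin{lemma}\label{step}
Let $k\ge4$ and $m\in J_k$. For either type, some candidate gives digits $a,b,c$ with $b\ne0$, $c\ne0$ and $m'\in J_{k-2}$.
\end{lemma}

\begin{proof}
When $u$ increases by $1$, the number $ae+b$ changes by $1$ or by $e+1-g$, so it increases by $1$ or $2$ modulo $g$. As $g\ge5$, the three candidates give three different values of $c$. They also give three different values of $b$. Hence one of them has $b\ne0$ and $c\ne0$. This candidate is not $g^2$, so $a$ is a digit.

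By \eqref{t} we have $2g^{k-1}\le m-ug^{k-1}\le6g^{k-1}$. Using $1\le c\le g-1$ and $2g^2\le 2g^{k-2}$, we deduce from \eqref{rest} and \eqref{tail} that
$$
(g-1)g^{k-2}\le gm'\le(6g-1)g^{k-2}.
$$
Since $g\ge5$, we have $g-1\ge4$ and $6g-1\le g^2+4$. Thus $m'\in J_{k-2}$.
\end{proof}

\subsection{The central digits}

\begin{proof}[Proof of Proposition \ref{interval}]
By Lemma \ref{step}, formula \eqref{wrap} and induction on $k$, it is enough to treat $A_2$, $A_3$, $B_3$ and $B_4$.

Let $m\in J_2$ and write $t=ag+b$ with digits $a,b$. Since $1\le a+b<2g$, it follows from \eqref{t} that
$$
0<m-\overline{a0a}-\overline{bb}=m-tg-a-b<5g\le g^2 .
$$
Writing this number as $\overline{vw}$, we get $m=\overline{ava}+\overline{bb}+w\in A_2$.

Now let $m\in J_k$ with $k=3$ or $4$. We use only the candidates $t-1$ and $t$, for which $a$ is a digit. By \eqref{tail}, the quantity $cg^{k-2}+(ae+b+c)$ subtracted in \eqref{rest} is less than $3g^{k-1}$. It is positive unless $u=0$, and in that case $t=1$ and $m<5g^{k-1}$. So \eqref{t} gives
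\begin{equation}\label{centre}
0\le m'<5g^{k-2}\quad\text{for }u=t,\qquad\quad 0\le m'<6g^{k-2}\quad\text{for }u=t-1.
\end{equation}

The set $B_1=gS_1+S_1$ consists of all integers in $[0,g^2)$. Hence the candidate $t$ shows that $J_3\subset B_3$.

For $A_3$ and $B_4$, we note that $S_2=(g+1)S_1$, so that
\begin{align*}
A_1&=\{(g+1)v+w:\ 0\le v<g,\ \ 0\le w<g\},\\
B_2&=\{(g+1)v+w:\ 0\le v<g^2,\ 0\le w<g\}.
\end{align*}
In view of \eqref{centre} and $6\le g+1$, we only need a candidate with $m'\not\equiv g\pmod{g+1}$. Reducing \eqref{peel} modulo $g+1$, we find $m'\equiv2b-m$ in the case of $A_3$, and $m'\equiv2c-m$ in the case of $B_4$. As $u$ passes from $t-1$ to $t$, the digit $b$ increases by $1$ modulo $g$, and in type B the digit $c$ decreases by $1$ modulo $g$. By \eqref{double}, the two values of $m'$ are distinct modulo $g+1$, so at least one of them is as required.
\end{proof}

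\subsection{The three palindromes and an example}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{smallcases} below, we may assume that $n$ is not small. Then $2g^k\le n<2g^{k+1}$ for some $k\ge4$.

\smallskip

{\bf Type A:} $n\le(g^2+4)g^{k-1}$. We apply Lemma \ref{step} to $m=n\in J_k$ with $e=1$. Besides $b,c\ne0$ we have $a\ne0$, because $u\ge t-1\ge2g-4>g$. Proposition \ref{interval} gives $m'\in A_{k-2}$, and \eqref{wrap} expresses $n$ as a sum of three palindromes.

\smallskip

{\bf Type B:} $n>(g^2+4)g^{k-1}$. Here $k\ge5$, since $n$ is not small. We apply Lemma \ref{step} to $m=n-(g^{k+1}+1)\in J_k$ with $e=g$. Proposition \ref{interval} gives $m'\in B_{k-2}$, and \eqref{wrap} yields
$$
n=\overline{1\,a\,x'\,a\,1}+\overline{b\,y'\,b}+\overline{c\,z'\,c}.
$$
As $b,c\ne0$, these are three palindromes.
\end{proof}

{\bf Example.} Take $g=10$ and $n=14142135$. This is of type B with $k=6$ and $m=4142134$. The candidate $t=38$ gives $(a,b,c)=(3,8,6)$ and leaves $28209\in J_4$. Next, the candidate $t=25$ gives $(a,b,c)=(2,5,4)$ and leaves $278=10\cdot22+55+3\in B_2$. Restoring the outer digits, we obtain
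$$
\begin{array}{|c|cccccccc|}\hline
n&1&4&1&4&2&1&3&5\\ \hline
p_1&1&3&2&2&2&2&3&1\\
p_2& & &8&5&5&5&5&8\\
p_3& & & &6&4&3&4&6\\ \hline
\end{array}
$$

\section{Small integers}\label{small}

\begin{prop}\label{smallcases}
Every small integer is a sum of three palindromes.
\end{prop}

The two lemmas below prove this, one for each range.

\begin{lemma}\label{five}
Every positive integer $n<g^5$ is a sum of three palindromes.
\end{lemma}

\begin{proof}
We first bound the gap after a palindrome $p$. If all the digits of $p$ equal $g-1$, then $p+2$ is a palindrome. Otherwise, take the innermost pair of mirror positions $i\le j$ holding a digit less than $g-1$. Raise that digit by one in these positions, and replace the digits between them by zeros. This gives the palindrome $p+g^i$ if $i=j$, and $p+g^i+g^{i+1}$ if $i<j$. Since $p$ has $i+j+1$ digits, the gap after $p$ is at most $g+1$ when $p<g^3$, and at most $g^2+g$ when $p<g^5$.

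If $n<g^3$, let $p$ be the largest palindrome not exceeding $n$. Then $n-p\le g$ is a sum of two digits.

If $g^3\le n<g^5$, let $p$ be the largest palindrome not exceeding $n-\overline{202}$. Then
$$
2g^2+2\le n-p\le3g^2+g+1.
$$
If $n-p\ne3g^2+2$, we can write $n-p=\overline{a0a}+\overline{vw}=\overline{ava}+w$ with $a\in\{2,3\}$ and digits $v,w$. Finally, $3g^2+2=\overline{111}+\overline{1\,(g-1)\,1}$.
\end{proof}

\begin{lemma}\label{six}
Every integer $n$ with $g^5+4g^3<n<2g^5$ is a sum of three palindromes.
\end{lemma}

\begin{proof}
Put $m=n-(g^5+1)$, so that $4g^3\le m<g^5$. We claim that there are a nonzero digit $b$ and a palindrome $z$ such that
\begin{equation}\label{claim}
b(g^3+1)+z\equiv m\pmod{g^2+g}\qquad\text{and}\qquad b(g^3+1)+z\le4g^3+7.
\end{equation}

For $b=1,2,3$, let $c_b=D(m-b)$, and let $d_b\in\{0,\dots,g\}$ be congruent to $2c_b-m$ modulo $g+1$. Then $z=c_b(g^2+1)+d_bg$ satisfies the congruence in \eqref{claim}, as one sees modulo $g$ and modulo $g+1$. If $c_b\ne0$ and $d_b\ne g$, then $z$ is a palindrome less than $g^3$, and the claim follows.

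Suppose that this fails for all three values of $b$. At most one $c_b$ is zero, and by \eqref{double} the number $d_2$ differs from both $d_1$ and $d_3$. So $d_2=g$ is impossible, as it would force $c_1=c_3=0$. Therefore $(c_1,c_2,c_3)=(1,0,g-1)$ and $d_1=d_3=g$. This gives $2\equiv2(g-1)\equiv-4\pmod{g+1}$, whence $g=5$. Moreover $m\equiv2\pmod5$ and $m\equiv3\pmod6$, so $m\equiv507=4(5^3+1)+3\pmod{30}$. Now $b=4$ and $z=3$ satisfy \eqref{claim}, and the claim is proved.

Since $m\ge4g^3$, it follows from \eqref{claim} that $m=b(g^3+1)+z+q(g^2+g)$ with an integer $q\ge0$. Dividing by $g^2-g+1$, write $q=a(g^2-g+1)+\overline{vw}$ with $a\ge0$ and digits $v,w$. Then
$$
q(g^2+g)=a(g^4+g)+v(g^3+g^2)+w(g^2+g),
$$
and $a$ is a digit because $m<g^5$. We conclude that $n=\overline{1avva1}+\overline{bwwb}+z$.
\end{proof}

\end{document}
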